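\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\so}{\mathbb{S}^1}
\newcommand{\hr}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\ekt}{\mathbb{E}(-1,\tau)}
\newcommand{\pai}{\partial_\infty}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title{A short solution of the asymptotic Plateau problem for tall curves in $\ekt$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Klaser, Menezes and Ramos that every tall curve in $\pai\ekt$ is the asymptotic boundary of a complete area minimizing surface. The proof uses no auxiliary minimal surfaces. Its barriers come from one explicit unit vector field, whose divergence is computed in a line and exhibits the critical height $\sqrt{1+4\tau^2}\,\pi$. The curve need only be continuous.
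\end{abstract}

\section{Introduction.}

Anderson~\cite{An} solved the asymptotic Plateau problem in hyperbolic space by taking a limit of compact minimizers. In $\hr$ the problem is not always solvable. Nelli and Rosenberg~\cite{NR} solved it for curves that are graphs over $\pai\mathbb{H}^2$, whereas Sa Earp and Toubiana~\cite{ST} found curves that bound no properly immersed minimal surface. The latter authors also described the \emph{tall rectangles}, which are minimal disks asymptotic to rectangles of height greater than $\pi$. With these as barriers, Coskunuzer~\cite{Co} proved that every tall curve bounds an area minimizing surface; see also Kloeckner and Mazzeo~\cite{KM}.

Klaser, Menezes and Ramos~\cite{KMR} extended Coskunuzer's theorem to the homogeneous spaces $\ekt$, and Castro-Infantes~\cite{CI} then showed that their height threshold cannot be lowered. The purpose of this note is to give a simpler proof of their existence theorem.

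As in~\cite{KMR}, we work in the cylinder model. Thus $\D$ is the open unit disk with coordinate $z=x+iy$, $\tau$ is any real number, and $\ekt$ is $\D\times\R$ with the complete metric
\begin{equation}\label{metric}
g_\tau=\lambda^2(dx^2+dy^2)+\big(dt+2\tau\lambda(y\,dx-x\,dy)\big)^2,
\qquad \lambda=\frac{2}{1-|z|^2}.
\end{equation}
We put $\pai\ekt=\so\times\R$. The \emph{asymptotic boundary} $\pai\Sigma$ of a surface $\Sigma$ consists of the points of $\so\times\R$ that lie in the Euclidean closure of $\Sigma$. A surface is \emph{area minimizing} if each compact piece of it has least area among all compact surfaces with the same boundary. Throughout,
$$k=\sqrt{1+4\tau^2}.$$

\begin{definition}
A finite union $\Gamma\subset\so\times\R$ of pairwise disjoint simple closed curves is \emph{tall} if, for every $p\in\so$, each component of $(\{p\}\times\R)\setminus\Gamma$ has length greater than $k\pi$.
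\end{definition}

The following is Theorem~1.4 of~\cite{KMR}. Curves are assumed there to be piecewise smooth, which we shall not need.

\begin{theorem}\label{main}
Every tall curve $\Gamma\subset\pai\ekt$ is the asymptotic boundary of a complete, properly embedded, possibly disconnected, area minimizing surface $\Sigma\subset\ekt$.
\end{theorem}

The proofs in~\cite{Co,KMR} start from the tall rectangles. These have to be found by integrating the minimal surface equation, their heights have to be determined~\cite{ST,FP}, and they have to be shown to minimize area by means of a foliation~\cite{Co,Li}. One then solves Plateau problems in mean convex domains and follows the limit with linking numbers. In~\cite{KMR}, unions of horizontal circles need a separate argument with catenoids.

We keep the plan of exhaustion and barriers, and Coskunuzer's division of the complement of $\Gamma$ into two sides, but none of the steps just listed. The main point is that a barrier need not be minimal. It suffices to have a unit vector field whose divergence has a sign, and such a field can simply be written down: see~\eqref{X} and~\eqref{divX}. Moreover, we minimize among regions instead of surfaces, so that the equality $\pai\Sigma=\Gamma$ follows from connectedness. The only substantial results we quote are the existence, compactness and interior regularity theorems for minimizers, on which the earlier proofs also rely.

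Both general devices are known. Vector fields of this kind are the \emph{subcalibrations} of De Philippis and Paolini~\cite{DP}, and boundaries of regions have been used for asymptotic Plateau problems in negative curvature, for instance in~\cite{La,CHR}. Our contribution is the particular field and the resulting proof. The field has the same symmetry as the tall rectangles. Its form was suggested by the minimal surfaces $y=c\cos(t/k)$ of the half space model, which are described in~\cite[Section~3]{CI}.

Section~\ref{secprel} recalls what we need about perimeter and defines barriers. In Section~\ref{secmain} we deduce Theorem~\ref{main} from a proposition on the existence of barriers, which is proved in Section~\ref{secbarrier}.

\section{Preliminaries.}\label{secprel}

\subsection{Sets of least perimeter.}

The subsets of $\ekt$ that we compare have locally finite perimeter and are identified when they differ by a null set. We write $P(E,V)$ for the perimeter of $E$ in an open set $V$. A set $E$ is \emph{minimizing} in an open set $U$ if $P(E,V)\le P(F,V)$ whenever $E\triangle F\Subset V\Subset U$. The following classical facts hold in any Riemannian $3$-manifold. See~\cite{Gi} for the Euclidean theory, and~\cite[Chapter~7]{Si} for a Riemannian ambient space, in the language of currents.

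\begin{itemize}
\item[(a)] \emph{Existence.} Given a set $F$ and relatively compact open sets $U\Subset V$, the function $P(\cdot,V)$ attains its minimum among the sets that agree with $F$ outside $U$. Any set attaining it is minimizing in $U$.
\item[(b)] \emph{Compactness.} If the open sets $U_1\subset U_2\subset\cdots$ exhaust the space and $E_n$ is minimizing in $U_n$, then a subsequence of $(E_n)$ converges in $L^1_{\rm loc}$ to a set that is minimizing in the whole space.
\item[(c)] \emph{Regularity.} A set that is minimizing in the whole space has an open representative $E$ whose boundary $\Sigma$ is a smooth properly embedded surface, possibly empty. Near each point of $\Sigma$ the set $E$ occupies exactly one side, and $P(E,V)=\Area(\Sigma\cap V)$ for all open $V$.
\end{itemize}

In $\ekt$ the surface $\Sigma$ in~(c) is complete, being properly embedded. It is also area minimizing. Indeed, let $S\subset\Sigma$ be a compact piece and $S'$ a compact surface, orientable or not, with $\partial S'=\partial S$. Since $\ekt$ is diffeomorphic to $\R^3$, the mod~$2$ cycle $S+S'$ bounds a relatively compact set $G$. The mod~$2$ boundary of $E\triangle G$ is $(\Sigma\setminus S)+S'$, so for a large ball $V$,
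$$0\le P(E\triangle G,V)-P(E,V)\le\Area(S')-\Area(S).$$

\subsection{Barriers.}

\begin{definition}
An open set $B\subset\ekt$ with smooth boundary is a \emph{barrier} if some smooth unit vector field $X$ on $\ekt$ is the inward normal along $\partial B$ and satisfies $\dv X\ge0$ in $B$.
\end{definition}

The next lemma is the usual subcalibration inequality (compare~\cite{DP}).

\begin{lemma}\label{cut}
Let $B$ be a barrier and $V$ a relatively compact open set. If $E\cap B\Subset V$, then $P(E\setminus B,V)\le P(E,V)$.
\end{lemma}

\begin{proof}
Let $\chi_{\rm in}$ and $\chi_{\rm out}$ be the traces on $\partial B$ of the characteristic function of $E$, taken from inside and from outside $B$. The divergence theorem on $E\cap B$ gives
$$0\le\int_{E\cap B}\dv X\le P(E,B)-\int_{\partial B}\chi_{\rm in}.$$
Passing from $E$ to $E\setminus B$ removes the perimeter in $B$ and changes nothing outside $\overline B$. On $\partial B$ it changes the density of perimeter from $|\chi_{\rm out}-\chi_{\rm in}|$ to $\chi_{\rm out}$, an increase of at most $\chi_{\rm in}$. The total change is therefore at most $\int_{\partial B}\chi_{\rm in}-P(E,B)\le0$.
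\end{proof}

\section{The proof of Theorem~\ref{main}.}\label{secmain}

For $\Omega\subset\so\times\R$, let
$$C(\Omega)=\{(\rho p,t)\mid 0<\rho<1,\ (p,t)\in\Omega\}\subset\ekt.$$
We say that a set $B\subset\ekt$ \emph{covers} a point $q\in\so\times\R$ if $B$ contains all points of $\ekt$ in some Euclidean neighborhood of $q$. The points covered by $B$ form an open subset of $\so\times\R$. The geometry of $\ekt$ enters through the following statement.

\begin{proposition}\label{barrier}
Let $\Omega\subset\so\times\R$ be open, and suppose that $q$ lies in an open vertical interval of length greater than $k\pi$ contained in $\Omega$. Then some barrier $B\subset C(\Omega)$ covers $q$.
\end{proposition}

We postpone its proof to Section~\ref{secbarrier}.

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $\so\times\R$ with $\C\setminus\{0\}$ by $(p,t)\mapsto e^tp$. Let $\Omega^+$ (respectively $\Omega^-$) be the set of points off $\Gamma$ that are enclosed by an odd (respectively even) number of components of $\Gamma$. These sets are open and disjoint. By the Jordan curve theorem, every point of $\Gamma$ lies in the closure of both.

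Since $\Gamma$ is tall, Proposition~\ref{barrier} applies at every point of $\Omega^\pm$. Passing to countable subcovers, we obtain barriers $B_1^\pm,B_2^\pm,\ldots\subset C(\Omega^\pm)$ such that each point of $\Omega^\pm$ is covered by some $B_j^\pm$. Note that $B_i^+\cap B_j^-=\emptyset$ for all $i,j$.

Let $U_n$ be the open geodesic ball of radius $n$ about a fixed point. By~(a), there is a set $E_n$ of least perimeter in $U_{n+1}$ among those that agree with $B_1^+\cup\dots\cup B_n^+$ outside $U_n$. For $j\le n$, both $E_n\cap B_j^-$ and $B_j^+\setminus E_n$ lie in $U_n$. Lemma~\ref{cut}, applied to $E_n$ and to its complement, shows that $E_n\setminus B_j^-$ and $E_n\cup B_j^+$ solve the same minimization problem. After $2n$ such replacements we may assume that
$$B_j^+\subset E_n\quad\text{and}\quad B_j^-\cap E_n=\emptyset\qquad\text{for all }j\le n.$$
By~(b), a subsequence converges to a set $E$ that is minimizing in $\ekt$. Up to null sets, $E$ contains every $B_j^+$ and misses every $B_j^-$. Let $\Sigma=\partial E$ be the complete area minimizing surface given by~(c).

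Both $E$ and its complement have positive volume near each point of $\Sigma$. Hence $\Sigma$ meets none of the open sets $B_j^\pm$, and so $\pai\Sigma\subset\Gamma$. Conversely, let $W$ be an open Euclidean ball centered at a point of $\Gamma$. It contains points of $\Omega^+$ and of $\Omega^-$, so it meets some $B_i^+$ and some $B_j^-$. The convex set $W\cap(\D\times\R)$ thus meets both $E$ and its complement, and therefore meets $\Sigma$. This proves that $\Gamma\subset\pai\Sigma$.
\end{proof}

\begin{remark}
If $\Gamma\subset\so\times(-R,R)$, one can also arrange that $\Sigma\subset\D\times[-R,R]$, so that $\Sigma$ has no limit points at $t=\pm\infty$. Indeed, $\nabla t/|\nabla t|$ is a combination of $x\partial_y-y\partial_x$ and $\partial_t$ with coefficients depending only on $|z|$, so it is divergence free. Hence $\{t>R\}$ and $\{t<-R\}$ are barriers. It suffices to add each of them to the list $(B_j^+)$ or $(B_j^-)$, according to whether the corresponding end of $\so\times\R$ lies in $\Omega^+$ or $\Omega^-$.
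\end{remark}

\section{The proof of Proposition~\ref{barrier}.}\label{secbarrier}

Rotations about the $t$-axis and vertical translations preserve~\eqref{metric}. We may therefore assume that $q=(1,t_0)$ and $\{1\}\times[-L,L]\subset\Omega$, where $L>k\pi/2$ and $|t_0|<L$. Fix $a>k$ with $|t_0|<a\pi/2<L$. Then fix $\delta\in(0,\pi/2)$ so small that
\begin{equation}\label{delta}
\cos\delta\ge\frac ka,\qquad \frac{a\pi}{2}+2|\tau|\delta\le L,\qquad
\{e^{i\theta}\mid|\theta|\le\delta\}\times[-L,L]\subset\Omega.
\end{equation}

\subsection{Coordinates.}

We first map $\D$ to a strip whose ends correspond to $e^{\pm i\delta}$. The holomorphic functions
\begin{align*}
\zeta_1&=-i(z-e^{-i\delta})=(\sin\delta+y)-i(x-\cos\delta),\\
\zeta_2&=i(z-e^{i\delta})=(\sin\delta-y)+i(x-\cos\delta)
\end{align*}
omit $(-\infty,0]$ on $\D$. Using principal branches, put
$$\alpha=-\arg\zeta_1,\qquad\beta=\arg\zeta_2,\qquad w=u+iv=i\delta+\log\zeta_1-\log\zeta_2 .$$
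Thus $\alpha$ and $\beta$ are the signed base angles of the triangle with base $[e^{-i\delta},e^{i\delta}]$ and apex $z$. Both have the sign of $x-\cos\delta$, and $v=\delta-\alpha-\beta$.

The M\"obius map $e^w$ sends $e^{-i\delta},1,e^{i\delta}$ to $0,1,\infty$, and $v=\delta$ on the chord $x=\cos\delta$. So $w$ maps $\D$ conformally onto the strip $0<v<\pi$, and comparing hyperbolic metrics gives $\lambda=|w'|/\sin v$. Also $w'=-2i\sin\delta/(\zeta_1\zeta_2)$, so $d\arg w'=d(\alpha-\beta)$. Writing ${*}dh=h_x\,dy-h_y\,dx$, we get from the Cauchy--Riemann equations
$$\lambda(x\,dy-y\,dx)={*}d\log\lambda={*}d\log|w'|-\cot v\,{*}dv=d(\alpha-\beta)+\cot v\,du .$$
Hence, with $s=t-2\tau(\alpha-\beta)$, the functions $(u,v,s)$ are global coordinates in which
$$g_\tau=\frac{du^2+dv^2}{\sin^2v}+(ds-2\tau\cot v\,du)^2 .$$

\subsection{The vector field.}

The volume element is $\sin^{-2}v\,du\,dv\,ds$, and an orthonormal frame is
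$$Y=\sin v\,\partial_u+2\tau\cos v\,\partial_s,\qquad N=-\sin v\,\partial_v,\qquad\partial_s .$$
In particular $\nabla v=-\sin v\,N$ and $\nabla s=2\tau\cos v\,Y+\partial_s$. Write $\nabla s=\kappa T$, where
$$\kappa=\kappa(v)=\sqrt{1+4\tau^2\cos^2v}\le k$$
and $T$ is a unit field orthogonal to $N$. We have $\dv N=\sin^2v\,\partial_v(-1/\sin v)=\cos v$. Moreover $\dv T=0$, because $T$ is a combination of $\partial_u$ and $\partial_s$ with coefficients depending only on $v$. Since $N(s)=0$ and $T(s)=\kappa$, the unit field
\begin{equation}\label{X}
X=\cos(s/a)\,N-\sin(s/a)\,T
\end{equation}
satisfies
\begin{equation}\label{divX}
\dv X=\Big(\cos v-\frac{\kappa}{a}\Big)\cos(s/a).
\end{equation}

\subsection{The barrier.}

On the region $|s|<a\pi/2$ define
$$f=\int_v^\delta\frac{\kappa(\xi)}{\sin\xi}\,d\xi+a\log\cos(s/a),$$
and let $B$ be the subset of this region where $f>0$. The second term of $f$ is never positive, so $v<\delta$ on $B$. We check the three required properties.

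\medskip\noindent\emph{$B$ is a barrier.}
We have $f\to-\infty$ as $|s|\to a\pi/2$, locally uniformly in $v\in(0,\pi)$, and
$$\nabla f=\kappa N-\kappa\tan(s/a)\,T=\frac{\kappa}{\cos(s/a)}\,X .$$
So $\partial B$ is the regular level set $\{f=0\}$, and $X$ is its inward unit normal. On $B$ we have $\cos v>\cos\delta\ge k/a\ge\kappa/a$, and hence $\dv X>0$ by~\eqref{divX}.

\medskip\noindent\emph{$B$ lies in $C(\Omega)$.}
On $B$ the sum $\alpha+\beta=\delta-v$ lies in $(0,\delta)$. Since $\alpha$ and $\beta$ both have the sign of $x-\cos\delta$, it follows that $x>\cos\delta$ and $|\alpha-\beta|<\delta$. Therefore $|\arg z|<\delta$ and $|t|<a\pi/2+2|\tau|\delta$, and~\eqref{delta} gives $B\subset C(\Omega)$.

\medskip\noindent\emph{$B$ covers $q$.}
As $(z,t)\to(1,t_0)$, both $\alpha$ and $\beta$ tend to $\delta/2$, so $v\to0$ and $s\to t_0$. Since $|t_0|<a\pi/2$ and $\kappa\ge1$, we get $f\to+\infty$. This completes the proof of Proposition~\ref{barrier}.\qed

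\end{document}
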